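\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
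\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title{Regularity of the Barankin Bound: Semi-continuity, Analyticity, and Semialgebraic Parameter Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jung, Schmutzhard, and Hlawatsch proved that the Barankin bound is lower semi-continuous in the parameter vector. We strengthen this conclusion to real analyticity for exponential families of Gaussian type with an arbitrary semialgebraic parameter set. The points at which a prescribed bias can be realized with finite variance form a convex set, and the Barankin bound is analytic on its relative interior. For sparse vectors or low-rank matrices in the linear Gaussian model, a Barankin bound that is finite everywhere is therefore analytic everywhere, for any system matrix. We also show that a locally minimum variance estimator remains optimal within a factor $1+O(r^2)$ at distance $r$ from its design point, uniformly over all bias functions. None of the hypotheses of the analyticity theorem can be omitted. In particular, every positive lower semi-continuous function on a cube is the Barankin bound of a Gaussian problem with a suitable closed parameter set. For general models, we prove lower semi-continuity with no assumption on the bias function.
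\end{abstract}

\begin{IEEEkeywords}
Minimum variance estimation, Barankin bound, exponential families, RKHS, sparsity, semialgebraic sets, locally minimum variance estimator.
\end{IEEEkeywords}

\section{Introduction}

Suppose that a scalar $g(\bx)$ is to be estimated from an observation $\by$ whose probability density function (pdf) $f(\by;\bx)$ depends on a vector $\bx$ in a known set $\X$. The smallest variance attainable at $\bx$ by estimators with a given bias function is the \emph{Barankin bound} $M(\bx)$. It is the central quantity of \emph{minimum variance estimation} (MVE). The optimal estimator changes with $\bx$ and is usually subject to infinitely many constraints, so $M(\cdot)$ need not inherit the smoothness of the model. This paper studies how regular $M(\cdot)$ is.

\subsection{State of the Art and Motivation}

The bound goes back to \cite{Barankin}, and its description by a reproducing kernel Hilbert space (RKHS) to \cite{Parzen}. Jung, Schmutzhard, and Hlawatsch \cite[Theorem III.6]{JSH} showed that $M(\cdot)$ is lower semi-continuous on an open set on which the kernel varies continuously, the prescribed mean is continuous, and $M(\cdot)$ is finite. Their application was the linear Gaussian model with a sparse parameter vector. Lower semi-continuity for that model is stated in \cite[Corollary V.5]{JSHBE}, and the same paper gives closed-form expressions when the system matrix is the identity. For general system matrices and bias functions, we know of no earlier result that gives even continuity.

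The difficulty is caused by the constraints on $\bx$. When $\X$ has interior points, an exponential family has a complete sufficient statistic and one estimator is optimal throughout. Correspondingly, shrinking $\X$ to a neighborhood of $\bx$ does not change $M(\bx)$ \cite[Theorem V.4]{JSH}. Polynomial constraints create nontrivial unbiased estimators of zero, which were studied by Wijsman \cite{Wijsman} and by Kagan and Palamodov \cite{KP}. To bound $M(\cdot)$ from above near a point, one has to control how the space of these estimators varies with the reference distribution.

Such control is a division problem for entire functions. Closely related problems were solved in recent work on the Arveson--Douglas conjecture in operator theory. Bruce and Dor-On \cite{BD} obtained a uniform Fock space estimate for homogeneous ideals. Ding, Fang, and Tang \cite{DFT1,DFT2} obtained holomorphic lifting estimates on projective space and for Gaussian weights on affine space. They combine compactness of Hilbert schemes, local division, metrics of small curvature, and a $\dbar$-descent. Appendix \ref{app_lift} has the same structure, and we claim no priority for that method. We give the argument in full because we need other weights, arbitrary Lipschitz perturbations of them, and constants that are unchanged by translations.

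\subsection{Contribution and Outline}

Our main result is Theorem \ref{thm_main}. It concerns exponential families whose weight function is comparable to $e^{-U}$ for a function $U$ with Hessian bounded above and below. The parameter set is semialgebraic and may have arbitrary singularities. We show that estimators having finite variance at different points can be merged into a single one, that $M(\cdot)$ is real analytic, and that locally optimal estimators are nearly optimal on a ball of fixed radius. We also remove the assumptions on the bias function from the semi-continuity theorem of \cite{JSH} and prove a converse to that theorem. The converse shows that a structural hypothesis on $\X$ is needed for any stronger conclusion, even in Gaussian noise.

Section \ref{sec_fund} collects background material. Semi-continuity and its converse are treated in Section \ref{sec_lsc}. Section \ref{sec_main} contains the main result, its application to the linear Gaussian model, counterexamples, and an exact criterion for parameter set reductions. The longer proofs are given in the appendices.

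\subsection{Notation and Basic Definitions}

We write $|\cdot|$ for the Euclidean norm and $\B(\ba,r)$ for an open ball in $\R^N$ or $\C^N$. Multi-indices $\bp\in\mathbb{Z}_+^N$ are ordered entrywise, and $\bx^{\bp}$, $\partial^{\bp}$, and $\bp!$ have their usual meaning. A convex set is \emph{relatively open} if it is open in its affine hull. Analyticity on such a set refers to coordinates on that hull. The letter $C$ denotes a constant that may change from line to line, and $s\asymp t$ means $s/C\le t\le Cs$.

\section{Fundamentals}\label{sec_fund}

\subsection{Review of MVE}

Consider an estimation problem $\mathcal{E}=(\X,f(\by;\bx),g(\cdot))$ with $\X\ne\emptyset$. Prescribing a bias function $c(\cdot)$ amounts to prescribing the mean function $\gamma(\cdot)\triangleq c(\cdot)+g(\cdot)$. We call an estimator $\hat g$ \emph{feasible} if $\E_{\bx}\{\hat g(\by)\}=\gamma(\bx)$ for all $\bx\in\X$. For a reference pdf $f(\by;\ba)$, where $\ba$ need not lie in $\X$, let
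\[
Q(\ba)\triangleq\inf\big\{\E_{\ba}\{\hat g^2(\by)\}\,\big|\,\hat g\text{ feasible}\big\}\in[0,\infty].
\]
The Barankin bound is then
\[
M(\bx)=Q(\bx)-\gamma^2(\bx),\qquad \bx\in\X .
\]
The bias function is \emph{valid} at $\ba$ if $Q(\ba)<\infty$.

We always assume that $f(\cdot;\ba)$ dominates the model and that the likelihood ratios $\rho_{\ba}(\by,\bx)\triangleq f(\by;\bx)/f(\by;\ba)$ are square integrable under $f(\cdot;\ba)$. The associated kernel is $R_{\ba}(\bx_1,\bx_2)\triangleq\E_{\ba}\{\rho_{\ba}(\by,\bx_1)\rho_{\ba}(\by,\bx_2)\}$. By \cite{Barankin,Parzen},
\begin{equation}\label{eq_dual}
Q(\ba)=\sup\Big\{2\sum_l t_l\,\gamma(\bx_l)-\sum_{l,l'}t_lt_{l'}R_{\ba}(\bx_l,\bx_{l'})\Big\},
\end{equation}
with the supremum over all finite families of points $\bx_l\in\X$ and coefficients $t_l\in\R$. Indeed, by the Riesz theorem, both sides equal the squared norm of the linear functional $\rho_{\ba}(\cdot,\bx)\mapsto\gamma(\bx)$ if this functional is well defined and bounded, and both are infinite otherwise. In the finite case, $Q(\ba)$ is the squared norm of $\gamma(\cdot)$ in the RKHS of $R_{\ba}$, and the infimum is attained by a unique \emph{locally minimum variance} (LMV) estimator $\hat g^{(\ba)}$.

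\subsection{Exponential Families of Gaussian Type}

Replacing the observation by a sufficient statistic does not change the kernel \cite[Theorem IV.2]{JSH}. We therefore write an exponential family as
\begin{equation}\label{eq_exp}
f(\by;\bx)=\frac{e^{\bx^T\by}h(\by)}{\lambda(\bx)},\qquad \lambda(\bx)\triangleq\int_{\R^N}e^{\bx^T\by}h(\by)\,d\by .
\end{equation}

\begin{definition}\label{def_type}
The family \eqref{eq_exp} is of \emph{Gaussian type} with constant $\kappa\ge1$ if there is a twice continuously differentiable $U:\R^N\to\R$ with
\[
\kappa^{-1}\mathbf{I}\preceq\nabla^2U\preceq\kappa\mathbf{I},\qquad |\log h+U|\le\kappa .
\]
\end{definition}

The weight function $h$ need not be smooth or log-concave. For such a family $\lambda$ is finite on $\R^N$, so $Q(\ba)$ is defined for every $\ba\in\R^N$. We call
\[
\D\triangleq\{\ba\in\R^N\,|\,Q(\ba)<\infty\}
\]
the \emph{validity region}. Any point $\ba$ can be moved to the origin by taking $f(\cdot;\ba)$ as the weight function and $\X-\ba$ as the parameter set. This adds an affine function to $U$, preserves $\kappa$, and makes $h$ a pdf.

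\subsection{Semialgebraic Parameter Sets}

A subset of $\R^N$ is \emph{semialgebraic} if it is a finite union of sets defined by finitely many polynomial equations and inequalities. Polynomial images of such sets are semialgebraic \cite[Section 2.2]{BCR}. The \emph{Zariski closure} $V\subseteq\C^N$ of $\X$ is the common zero set of all polynomials that vanish on $\X$. By the \emph{Hilbert polynomial} of $\X$ or of $V$ we mean that of the projective closure of $V$. It is invariant under translations. We need the following standard fact.

\begin{lemma}\label{lem_zar}
An entire function that vanishes on a semialgebraic set $\X\subseteq\R^N$ vanishes on its Zariski closure $V$.
\end{lemma}

\emph{Proof}: Let $V_1$ be an irreducible component of $V$, of dimension $k$. Its regular points form a connected complex manifold $V_1'$ that is dense in $V_1$. The semialgebraic set $\X\cap V_1'$ is Zariski dense in $V_1$, since otherwise $\X$ would lie in an algebraic set smaller than $V$. Hence it has dimension $k$ and contains a $k$-dimensional real analytic submanifold of $\R^N$ \cite[Sections 2.8, 2.9]{BCR}. This submanifold is totally real of maximal dimension in $V_1'$, so the identity theorem applies. \hfill$\Box$

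\section{Lower Semi-continuity of the Barankin Bound}\label{sec_lsc}

The following statement contains \cite[Theorem III.6]{JSH}. It does not require the set $\mathcal{C}$ to be open, the bias to be valid, or the mean to be continuous.

\begin{theorem}\label{thm_lsc}
Consider an estimation problem and a set $\mathcal{C}\subseteq\X$ such that $\bx\mapsto R_{\bx}(\bx_1,\bx_2)$ is continuous on $\mathcal{C}$ for all $\bx_1,\bx_2\in\X$. Then, for every bias function, $M(\cdot):\mathcal{C}\to[0,\infty]$ is lower semi-continuous.
\end{theorem}

\emph{Proof}: In \eqref{eq_dual} with $\ba=\bx$, split the coefficients into a family with sum zero and one further coefficient $s$ at the point $\bx$. Since $R_{\bx}(\bx,\cdot)\equiv1$, the cross term vanishes. The further coefficient contributes $2s\gamma(\bx)-s^2$, whose maximum is $\gamma^2(\bx)$. Thus $M(\bx)$ is the supremum in \eqref{eq_dual} restricted to $\sum_lt_l=0$. As in \cite{JSH}, we conclude by noting that a supremum of continuous functions is lower semi-continuous. \hfill$\Box$

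The next result, proved in Appendix \ref{app_conv}, shows that nothing more can be said without restricting the parameter set.

\begin{theorem}\label{thm_conv}
Consider a lower semi-continuous function $F:[0,1]^N\to(0,\infty]$. There are a closed set $\X\subseteq\R^{N+1}$, consisting of $[0,1]^N\times\{0\}$ and countably many isolated points, and a continuous mean function on $\X$, such that the model $\by\sim\mathcal{N}(\bx,\mathbf{I})$, $\bx\in\X$, has the Barankin bound
\[
M\big((\ba,0)\big)=F(\ba),\qquad\text{for all }\ba\in[0,1]^N .
\]
\end{theorem}

Here the kernel $R_{\bx}(\bx_1,\bx_2)=\exp\big((\bx_1-\bx)^T(\bx_2-\bx)\big)$ is analytic in all its arguments. If $F$ is finite and the isolated points are relabeled as points of $\R^N$ outside the cube, all hypotheses of \cite[Theorem III.6]{JSH} hold on $(0,1)^N$.

\section{MVE for Semialgebraic Parameter Sets}\label{sec_main}

\subsection{Analyticity of the Barankin Bound}

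\begin{theorem}\label{thm_main}
Consider an exponential family of Gaussian type with constant $\kappa$, a semialgebraic parameter set $\X\subseteq\R^N$, and an arbitrary bias function.
\begin{enumerate}
\item The validity region $\D$ is convex. For every nonempty countable subset of $\D$, there is one feasible estimator with finite variance at all points of its convex hull.
\item The function $Q(\cdot)$ is real analytic on every relatively open convex set $\mathcal{W}\subseteq\D$. On $\X\cap\mathcal{W}$, the Barankin bound $M(\cdot)$ is the restriction of a real analytic function on $\mathcal{W}$.
\item There is a constant $K$, depending only on $N$, $\kappa$, and the Hilbert polynomial of $\X$, with the following property. If $\bx_0\in\X\cap\D$, $\bx\in\X$, and $K|\bx-\bx_0|<1$, then the variance at $\bx$ of the LMV estimator for $\bx_0$ satisfies
\begin{equation}\label{eq_near}
M(\bx)\,\le\, v\big(\hat g^{(\bx_0)};\bx\big)\,\le\,\frac{M(\bx)}{1-K^2|\bx-\bx_0|^2}\,.
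\end{equation}
\end{enumerate}
\end{theorem}

Thus, if the bias is valid on a set $\mathcal{C}\subseteq\X$, analyticity holds on the relative interior of the convex hull of $\mathcal{C}$. This includes any singular points of $\X$ that lie there. The constant in \eqref{eq_near} depends neither on the bias function nor on $\bx_0$.

The theorem is proved in Appendix \ref{app_main}. All three parts rest on one estimate. For a Lipschitz function $\psi:\R^N\to\R$, let
\[
\|u\|_\psi^2\triangleq\int_{\R^N}|u(\by)|^2e^{2\psi(\by)}h(\by)\,d\by .
\]
Since $h$ has Gaussian decay, each functional $u\mapsto\E_{\bx}\{u(\by)\}$ is continuous in each of these norms. Let $\Z$ be the vector space of all real $u$ such that $\|u\|_\psi<\infty$ for some Lipschitz $\psi$ and $\E_{\bx}\{u(\by)\}=0$ for all $\bx\in\X$. The estimate says that a slowly varying multiple of an unbiased estimator of zero is close to another such estimator.

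\begin{lemma}\label{lem_key}
Under the assumptions of Theorem \ref{thm_main}, let $\psi$ and $\eta$ be $L$-Lipschitz, and let $\chi:\R^N\to\R$ be locally Lipschitz with $|\nabla\chi|\le e^{\eta}$ almost everywhere. For every $u\in\Z$ with $\|u\|_{\psi+\eta}<\infty$, there is $u_1\in\Z$ with
\[
\|\chi u-u_1\|_\psi\le C_L\|u\|_{\psi+\eta}\,.
\]
The constant $C_L$ depends only on $L$, $N$, $\kappa$, and the Hilbert polynomial of $\X$.
\end{lemma}

The proof occupies Appendices \ref{app_key} and \ref{app_lift}.

\subsection{The Linear Gaussian Model}

\begin{corollary}\label{cor_lgm}
Consider the model $\by=\mathbf{H}\bx+\mathbf{n}$ with an arbitrary matrix $\mathbf{H}$ and $\mathbf{n}\sim\mathcal{N}(\zero,\sigma^2\mathbf{I})$. Let $\X\subseteq\R^N$ be semialgebraic and closed under multiplication by real scalars. If the bias function is valid at every point of $\X$, then $M(\cdot)$ is the restriction to $\X$ of a real analytic function on $\R^N$. Moreover, a single feasible estimator has finite variance on all of $\X$.
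\end{corollary}

\emph{Proof}: Validity implies that $\gamma(\bx)$ depends only on $\mathbf{H}\bx$. The vector $\by/\sigma$ follows a family of Gaussian type with the semialgebraic parameter set $\mathbf{H}\X/\sigma$. The convex hull of this set is its linear span $\mathcal{W}$, so $\mathcal{W}\subseteq\D$ by part 1 of Theorem \ref{thm_main}. Compose the analytic function from part 2 with $\bx\mapsto\mathbf{P}\mathbf{H}\bx/\sigma$, where $\mathbf{P}$ is the orthogonal projection onto $\mathcal{W}$. The last assertion follows from part 1, because $\mathcal{W}$ is the convex hull of a countable set. \hfill$\Box$

The corollary covers sparse and block-sparse vectors as well as matrices and tensors of bounded rank. For sparse vectors, it replaces lower semi-continuity in \cite[Corollary V.5]{JSHBE} by analyticity. In particular, $M(\cdot)$ has neither a jump nor a kink where an entry of $\bx$ passes through zero.

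\subsection{Necessity of the Hypotheses}

By Theorem \ref{thm_conv}, semialgebraicity cannot be omitted from part 2 of Theorem \ref{thm_main}. The next two examples address the other hypotheses. In both, $M(\cdot)$ is finite on $\X$ but not locally bounded. Let $n_k\triangleq2^k$ for $k\ge1$.

\subsubsection{Boundary Points}
Let $h$ be the standard Gaussian pdf on $\R^2$, let $\X$ be the closed unit disc, and put $\bx_k\triangleq(\cos\frac1k,\sin\frac1k)^T$. Define $\hat g\ge0$ by $\hat g^2h=\sum_kke^{-n_k}I_{\B(n_k\bx_k,1)}$, where $I$ denotes an indicator function. Then
\[
\E_{\bx}\{\hat g^2(\by)\}\asymp\sum_kk\exp\big(-n_k(1-\bx^T\bx_k)\big),\qquad\bx\in\X .
\]
The series converges for every $\bx\in\X$; for $\bx=(1,0)^T$, use $1-\cos\frac1k\ge\frac1{3k^2}$. Its value at $\bx_k$ is at least $k$. Prescribe the mean of $\hat g$, which is bounded on $\X$. The family is complete, so $\hat g$ is the only feasible estimator, and $M(\bx_k)\to\infty$.

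\subsubsection{General Weight Functions}
Let $\X$ be the union of the coordinate axes in $\R^2$. Let $h$ vanish outside the cells $(\pm n_k,\pm n_k)+[0,1)^2$. On the cells with signs $++$, $--$, $+-$, $-+$, give it the values
\[
m_ke^{n_k/k},\quad m_ke^{-n_k/k},\quad \sqrt{m_k},\quad \sqrt{m_k},\qquad\text{where } m_k\triangleq e^{-2n_k^2}.
\]
Then $\lambda$ is finite on $\R^2$. Prescribe the mean of the estimator for which $\hat gh$ equals $w_k\triangleq\sqrt{km_k}$ on the $k$th $++$ cell and vanishes on the other cells. This mean is continuous.

By uniqueness of the Laplace transform, feasibility fixes exactly the two marginals of $\hat gh$. The four cell integrals of $\hat gh$ must therefore be $w_k-t_k$, $-t_k$, $t_k$, $t_k$ for some $t_k$. Conversely, any choice $0\le t_k\le w_k$ gives a feasible estimator that is constant on cells. Let $\bx=(s,0)^T$ or $(0,s)^T$. By the Cauchy--Schwarz inequality, $\lambda(\bx)\E_{\bx}\{\hat g^2(\by)\}$ is at least $e^{-|s|}$ times
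\[
\sum_k\bigg[\frac{(w_k-t_k)^2e^{n_k(s-1/k)}+t_k^2e^{-n_k(s-1/k)}}{m_k}+\frac{2t_k^2\cosh(n_ks)}{\sqrt{m_k}}\bigg].
\]
For estimators constant on cells, it is at most $e^{|s|}$ times this sum. The first fraction has the minimum $k/\big(2\cosh(n_k(s-1/k))\big)$, attained at some $t_k\in[0,w_k]$. With these $t_k$, the series converges for every $s$. Hence $M(\cdot)$ is finite on $\X$, whereas $M\big((1/k,0)^T\big)\to\infty$.

\subsection{Reducing the Parameter Set}

For the present class of models, the sufficient condition of \cite[Theorem V.4]{JSH} can be replaced by an exact one. The argument is elementary, and its second half uses the construction of \cite{Wijsman}.

\begin{theorem}
Consider an exponential family of Gaussian type, any parameter set $\X$, a semialgebraic subset $\X_1\subseteq\X$, and $\bx_0\in\X_1$. Reducing $\X$ to $\X_1$ leaves $M(\bx_0)$ unchanged for every bias function valid at $\bx_0$ if and only if every polynomial vanishing on $\X_1$ vanishes on $\X$.
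\end{theorem}

\emph{Proof}: Suppose that the condition holds. Let $u$ be the difference of two estimators with finite variance at $\bx_0$ and equal means on $\X_1$. The entire function $\int u(\by)e^{\bz^T\by}h(\by)\,d\by$ vanishes on $\X_1$, and hence on $\X$ by Lemma \ref{lem_zar}. The two problems thus have the same feasible estimators of finite variance.

Conversely, let a real polynomial $q$ vanish on $\X_1$ but not on $\X$. Take a nonzero smooth $\theta\ge0$ with compact support and put $\hat g\triangleq(q(-\nabla)\theta)/h$. Integration by parts shows that its mean is $q$ times a positive function. The reduced problem is solved by the zero estimator. For the original problem, no constant is feasible, so $M(\bx_0)>0$. \hfill$\Box$

\section{Conclusion}

In Gaussian noise, the regularity of the Barankin bound depends strongly on the parameter set. General closed sets allow every positive lower semi-continuous function, whereas semialgebraic sets force analyticity inside a convex validity region. Two limitations remain. The constant $K$ in \eqref{eq_near} comes from a compactness argument and is not explicit. Furthermore, Definition \ref{def_type} excludes Poisson models and Gaussian models with unknown covariance, for which we leave the question open.

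\appendices

\section{Proof of Theorem \ref{thm_conv}}\label{app_conv}

We write $Q_{\Y}$ for $Q$ with parameter set $\Y$. Let $\mathcal{F}$ be the RKHS of the kernel $e^{\bx_1^T\bx_2}$. The monomials form an orthogonal basis of it, with $\|\bx^{\bp}\|_{\mathcal{F}}^2=\bp!$. Let $P_{\Y}$ be the orthogonal projection onto the closed span of the kernel functions at the points of $\Y$. Suppose that $\gamma$ agrees on $\Y$ with a polynomial $q$. Replacing $t_l$ by $t_le^{\ba^T\bx_l-|\ba|^2}$ in \eqref{eq_dual} gives
\begin{equation}\label{eq_fock}
Q_{\Y}(\ba)=e^{-|\ba|^2}\big\|P_{\Y}\big[e^{\ba^T\bx}q(\bx)\big]\big\|^2_{\mathcal{F}}\,.
\end{equation}
In particular, $Q_{\Y}$ is then continuous.

\emph{Step 1: Every positive continuous function on $[0,1]^N$ is a uniform limit of functions $Q_{\Y}$ with finite $\Y\subseteq\R^N$.} By the Weierstrass theorem, it suffices to approximate $e^{-|\ba|^2}\Phi^2(\ba)$ for a polynomial $\Phi$. For $m\ge\deg\Phi$ and $\mathbf{m}\triangleq(m,\ldots,m)$, let
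\[
q(\bx)\triangleq(\mathbf{m}!)^{-1/2}\sum_{\bp\le\mathbf{m}}\partial^{\bp}\Phi(\zero)\,\bx^{\mathbf{m}-\bp}.
\]
By Taylor's formula, the coefficient of $\bx^{\mathbf{m}-\bp}$ in $e^{\ba^T\bx}q(\bx)$ is $(\mathbf{m}!)^{-1/2}\partial^{\bp}\Phi(\ba)$. If $P$ denotes the projection onto $\linspan\{\bx^{\bp}\}_{\bp\le\mathbf{m}}$, we obtain
\[
\big\|P\big[e^{\ba^T\bx}q(\bx)\big]\big\|_{\mathcal{F}}^2=\sum_{\bp\le\mathbf{m}}\frac{(\mathbf{m}-\bp)!}{\mathbf{m}!}\big(\partial^{\bp}\Phi(\ba)\big)^2 .
\]
As $m\to\infty$, this tends to $\Phi^2(\ba)$ uniformly on the cube. Now fix $m$ and let $\Y_s\triangleq s\{0,\ldots,m\}^N$. The range of $P_{\Y_s}$ has the basis $\prod_j\big((e^{sx_j}-1)/s\big)^{p_j}$, $\bp\le\mathbf{m}$. These functions converge in $\mathcal{F}$ to $\bx^{\bp}$ as $s\to0$. Hence $P_{\Y_s}\to P$ in operator norm, and \eqref{eq_fock} proves the claim.

\emph{Step 2: Distant sets contribute additively.} Let $\Y\subseteq\R^{N+1}$ have its last coordinates in a finite set $\mathcal{T}$, let $\Y'\subseteq\R^N$ be finite, and let mean values be given on both. For $t>\max\mathcal{T}$, assign to $\Y'\times\{t\}$ the values on $\Y'$ multiplied by $e^{t^2/2}$. Then $Q_{\Y'\times\{t\}}(\ba,0)=Q_{\Y'}(\ba)$ by \eqref{eq_dual}.

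For the reference point $(\ba,0)$, the likelihood ratio of a point with last coordinate $\tau$ is the product of a function of $y_1,\ldots,y_N$ and the independent factor $r_\tau\triangleq e^{\tau y_{N+1}-\tau^2/2}$. The normalized inner product of $r_\tau$ and $r_t$ is $e^{-(t-\tau)^2/2}$. Thus the cosine $\varepsilon_t$ of the angle between $r_t$ and $\linspan\{r_\tau\}_{\tau\in\mathcal{T}}$ tends to zero as $t\to\infty$, and it does not depend on $\ba$. The quadratic form in \eqref{eq_dual} for the union therefore lies within the factors $1\pm\varepsilon_t$ of the sum of the two separate forms. Consequently,
\[
\frac{Q_{\Y}(\ba,0)+Q_{\Y'}(\ba)}{1+\varepsilon_t}\le Q_{\Y\cup(\Y'\times\{t\})}(\ba,0)\le\frac{Q_{\Y}(\ba,0)+Q_{\Y'}(\ba)}{1-\varepsilon_t}\,.
\]

\emph{Step 3: Iteration.} Since $F$ is lower semi-continuous and bounded away from zero, there are continuous functions $0<F_1<F_2<\cdots$ converging pointwise to $F$. Start with $\Y_0\triangleq[0,1]^N\times\{0\}$ and $\gamma=0$, so that $Q_{\Y_0}=0$. Suppose that $\Y_{k-1}$ consists of $\Y_0$ and finitely many points with positive last coordinate, and that $Q_{\Y_{k-1}}(\cdot,0)<F_k$. The mean on $\Y_{k-1}$ is the restriction of a polynomial divisible by $x_{N+1}$, so $Q_{\Y_{k-1}}$ is continuous. Apply Step 1 to $(F_k+F_{k+1})/2-Q_{\Y_{k-1}}(\cdot,0)$, and then Step 2 with a sufficiently large $t\ge k$. This yields a set $\Y_k\supseteq\Y_{k-1}$ of the same form with $F_k<Q_{\Y_k}(\cdot,0)<F_{k+1}$.

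The set $\X\triangleq\bigcup_k\Y_k$ has the stated form, and $\gamma$ is continuous on it. By \eqref{eq_dual}, $Q_{\X}(\ba,0)=\sup_kQ_{\Y_k}(\ba,0)=F(\ba)$. Since $\gamma(\ba,0)=0$, the theorem follows.

\section{Proof of Theorem \ref{thm_main}}\label{app_main}

Put $\psi_{\bb}(\by)\triangleq\bb^T\by/2$, so that $\|u\|^2_{\psi_{\bb}}=\lambda(\bb)\,\E_{\bb}\{u^2(\by)\}$.

\emph{Step 1: Merging estimators (part 1).} Let $\hat g_1,\hat g_2$ be feasible with $\|\hat g_j\|_{\psi_j}<\infty$ for Lipschitz functions $\psi_1,\psi_2$. We claim that there is a feasible $\hat g$ with $\|\hat g\|_{\max\{\psi_1,\psi_2\}}<\infty$ and $\|\hat g-\hat g_1\|_{\psi_1}$ arbitrarily small. For $T>0$, let
\[
\Delta\triangleq\psi_1-\psi_2+T,\qquad\chi\triangleq\min\{1,\max\{0,\Delta\}\},\qquad\psi\triangleq\max\{\psi_1,\psi_2-T\}.
\]
Then $|\nabla\chi|\le e^\eta$ for $\eta\triangleq c_0-|\Delta|$, with a constant $c_0$ independent of $T$. Moreover, $\psi+\eta=c_0+\min\{\psi_1,\psi_2-T\}$. Apply Lemma \ref{lem_key} to $u\triangleq\hat g_1-\hat g_2\in\Z$. The remainder $r\triangleq\chi u-u_1$ satisfies $\|r\|_\psi\le C\|u\|_{\min\{\psi_1,\psi_2-T\}}$, which tends to zero as $T\to\infty$ by dominated convergence. The estimator
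\[
\hat g\triangleq\hat g_2+u_1=\chi\hat g_1+(1-\chi)\hat g_2-r
\]
is feasible. We have $\psi=\psi_1$ where $\chi>0$, and $\psi\le\psi_2-T+1$ where $\chi<1$. Hence $\|\hat g\|_\psi<\infty$ and
\[
\|\hat g-\hat g_1\|_{\psi_1}\le\|(1-\chi)\hat g_1\|_{\psi_1}+e^{1-T}\|\hat g_2\|_{\psi_2}+\|r\|_\psi\longrightarrow0\qquad(T\to\infty).
\]
Since $\psi\ge\max\{\psi_1,\psi_2\}-T$, the claim follows.

Now let $\ba_1,\ba_2,\ldots\in\D$ and $\Psi_k\triangleq\max_{j\le k}\psi_{\ba_j}$. The claim inductively provides feasible estimators $\hat g_k$ with $\|\hat g_k\|_{\Psi_k}<\infty$ and $\|\hat g_{k+1}-\hat g_k\|_{\Psi_k}\le2^{-k}$. Their limit is feasible and has finite norm for every $\Psi_k$. If $\bb$ is a convex combination of $\ba_1,\ldots,\ba_k$, then $\psi_{\bb}\le\Psi_k$, so the limit has finite variance at $\bb$. This proves part 1.

\emph{Step 2: A weighted orthogonality inequality.} Let $K\triangleq\max\{1,C_1\}$, with $C_1$ from Lemma \ref{lem_key}, and let $\Z_0\triangleq\Z\cap L^2(h)$, a closed subspace of $L^2(h)$. We claim that if $w\in L^2(h)$ is orthogonal to $\Z_0$ and $\varepsilon\triangleq K|\bb|<1$, then
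\begin{equation}\label{eq_orth}
(1-\varepsilon^2)\,\|w\|_{\psi_{\bb}}^2\le\|w-u\|^2_{\psi_{\bb}},\qquad\text{for all }u\in\Z .
\end{equation}
The idea of perturbing the weight is familiar from estimates for Bergman projections \cite{Delin,BC}.

We may assume that $\bb\ne\zero$ and that the right side is finite. Let $\phi\triangleq\min\{\psi_{\bb},T\}$. Then $\|w\|_\phi$ and $\|w-u\|_\phi$ are finite, and hence so is $\|u\|_\phi$. Apply Lemma \ref{lem_key} with
\[
\chi=e^{2\phi},\qquad\psi=-\phi,\qquad\eta=2\phi+\log|\bb| .
\]
Both $\psi$ and $\eta$ are $1$-Lipschitz, so we obtain $u_1\in\Z$ with $\|\chi u-u_1\|_{-\phi}\le\varepsilon\|u\|_\phi$. In particular $\|u_1\|_{-\phi}<\infty$, and $-\phi\ge-T$ gives $u_1\in\Z_0$. Therefore,
\[
\Big|\int wu\,e^{2\phi}h\,d\by\Big|=\Big|\int w\,(\chi u-u_1)\,h\,d\by\Big|\le\varepsilon\|w\|_\phi\|u\|_\phi .
\]
It follows that
\[
\|w-u\|_\phi^2\ge\|w\|_\phi^2-2\varepsilon\|w\|_\phi\|u\|_\phi+\|u\|_\phi^2\ge(1-\varepsilon^2)\|w\|_\phi^2 .
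\]
Monotone convergence as $T\to\infty$ yields \eqref{eq_orth}.

\emph{Step 3: Near optimality (part 3).} Move $\bx_0$ to the origin, which does not change $K$. Only the second inequality in \eqref{eq_near} needs proof, and we may assume $M(\bx)<\infty$. The LMV estimator $\hat g^{(\zero)}$ is orthogonal to $\Z_0$ by minimality. So are the constants, because $\zero\in\X$. Now \eqref{eq_near} is \eqref{eq_orth} with $\bb=\bx$, $w=\hat g^{(\zero)}-\gamma(\bx)$, and $u=\hat g^{(\zero)}-\hat g^{(\bx)}$.

\emph{Step 4: Analyticity (part 2).} Move a given point of $\mathcal{W}$ to the origin. Let $\Pi$ be the orthogonal projection of $L^2(h)$ onto $\Z_0^\perp$, extended complex linearly. For $\bb\in\C^N$ with $|\re\bb|<1/(2K)$ and compactly supported $v\in L^2(h)$, put
\[
T_{\bb}v\triangleq e^{\bb^T\by/2}\,\Pi\big[e^{-\bb^T\by/2}v\big].
\]
Apply \eqref{eq_orth} with $w=\Pi v'$ and $u=\Pi v'-v'$, where $v'$ is the real or imaginary part of $e^{-\bb^T\by/2}v$. This shows that $T_{\bb}$ extends to an operator on $L^2(h)$ of norm at most $2$. Its matrix coefficients between compactly supported functions are entire in $\bb$. A uniformly bounded family with this property is holomorphic in operator norm.

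From now on, $\bb$ and all functions are real. Consider the closed subspace
\[
\mathcal{K}_{\bb}\triangleq\{e^{\psi_{\bb}}u\,|\,u\in\Z,\ \|u\|_{\psi_{\bb}}<\infty\}\subseteq L^2(h).
\]
We have $v-T_{\bb}v\in\mathcal{K}_{\bb}$ for compactly supported $v$, and hence for all $v$. Next, let $v=e^{\psi_{\bb}}u\in\mathcal{K}_{\bb}$, and let $v_n=e^{\psi_{\bb}}u_n$ be compactly supported with $v_n\to v$. Applying \eqref{eq_orth} to $\Pi u_n$ and to the element $\Pi u_n-u_n+u$ of $\Z$ gives $\|T_{\bb}v_n\|_0\le2\|v_n-v\|_0$. Thus $T_{\bb}v=0$. Consequently, $T_{\bb}$ is idempotent with kernel $\mathcal{K}_{\bb}$.

Let $\Pi_{\bb}$ be the orthogonal projection onto $\mathcal{K}_{\bb}^\perp$. Then $\Pi_{\bb}(T_{\bb}-I)=0$ and $\Pi_{\bb}T_{\bb}^*=T_{\bb}^*$. The operator $T_{\bb}+T_{\bb}^*-I$ equals the involution $2\Pi-I$ at $\bb=\zero$, so it is invertible for small $\bb$. We obtain the Kerzman--Stein formula \cite{KS}
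\[
\Pi_{\bb}=T_{\bb}^*\,(T_{\bb}+T_{\bb}^*-I)^{-1},
\]
which shows that $\Pi_{\bb}$ is real analytic near $\zero$. (See \cite{MX} for a similar recovery of weighted Bergman projections from a fixed one.)

Let $\mathbf{P}$ be the orthogonal projection onto $\linspan\mathcal{W}$. Choose finitely many $\ba_j\in\mathcal{W}$ whose convex hull is a neighborhood of $\zero$ in $\mathcal{W}$. Then $\max_j\psi_{\ba_j}(\by)\ge\delta|\mathbf{P}\by|$ for some $\delta>0$. By part 1, there is a feasible $\hat g$ with $e^{\delta|\mathbf{P}\by|}\hat g\in L^2(h)$. For small $\bb\in\mathcal{W}$, the function $e^{\psi_{\bb}}\hat g$ is therefore given by a power series in $\bb$ converging in $L^2(h)$. The feasible estimators with finite variance at $\bb$ are the functions $\hat g+u$ with $e^{\psi_{\bb}}u\in\mathcal{K}_{\bb}$. Hence
\[
Q(\bb)=\frac{\|\Pi_{\bb}[e^{\psi_{\bb}}\hat g]\|_0^2}{\lambda(\bb)}
\]
is real analytic near $\zero$ in $\mathcal{W}$. Finally, $\gamma$ is the restriction of $\bx\mapsto\E_{\bx}\{\hat g(\by)\}$, which is real analytic on $\R^N$. This gives the assertion about $M=Q-\gamma^2$.

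\section{Proof of Lemma \ref{lem_key}}\label{app_key}

In this appendix and the next, constants depend only on $L$, $N$, $\kappa$, the Hilbert polynomial, and any radii that have been specified.

The Legendre transform $U^*$ satisfies the same Hessian bounds as $U$. Thus $\varphi(\bz)\triangleq U^*(2\re\bz)$ has complex Hessian at least $\kappa^{-1}\mathbf{I}$ and real Hessian of norm at most $4\kappa$ on $\C^N$. For a Lipschitz function $\sigma:\C^N\to\R$, let
\[
\tn{F}_\sigma^2\triangleq\int_{\C^N}|F|^2e^{2\sigma-\varphi},
\]
with respect to Lebesgue measure. We reduce Lemma \ref{lem_key} to the following statement, which is proved in Appendix \ref{app_lift}.

\begin{lemma}\label{lem_cx}
Consider a nonempty algebraic set $V\subseteq\C^N$, real $L$-Lipschitz functions $\sigma,\eta$ on $\C^N$, and a locally Lipschitz $\chi$ with $|\nabla\chi|\le e^\eta$ almost everywhere. If $F$ is entire, vanishes on $V$, and has $\tn{F}_{\sigma+\eta}<\infty$, then there is an entire $F_1$ vanishing on $V$ with
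\[
\tn{\chi F-F_1}_\sigma\le C\,\tn{F}_{\sigma+\eta}\,.
\]
\end{lemma}

Write $\bxi\triangleq\re\bz$ and $\btau\triangleq\nabla U^*(2\bxi)$. The map $\bxi\mapsto\btau$ is a bi-Lipschitz bijection of $\R^N$. For a function $\psi$ on $\R^N$, put $\tilde\psi(\bz)\triangleq\psi(\btau)$. The quantity
\[
B(\btau,\by)\triangleq U(\by)+U^*(2\bxi)-2\bxi^T\by=U(\by)-U(\btau)-\nabla U(\btau)^T(\by-\btau)
\]
lies between $|\by-\btau|^2/(2\kappa)$ and $\kappa|\by-\btau|^2/2$. For $W(\bz)=\int w(\btau,\by)e^{\bz^T\by}h(\by)\,d\by$, Plancherel's theorem in the imaginary part of $\bz$ and the relation $h\asymp e^{-U}$ give
\begin{equation}\label{eq_planch}
\tn{W}_{\tilde\psi}^2\asymp\iint|w(\btau,\by)|^2\,e^{2\psi(\btau)-B(\btau,\by)}\,h(\by)\,d\btau\,d\by .
\end{equation}
Let $\mathsf{L}w(\bz)\triangleq\int w(\by)e^{\bz^T\by}h(\by)\,d\by$, which is entire when $\|w\|_\psi<\infty$. Since $|\psi(\btau)-\psi(\by)|\le L|\btau-\by|$, integration over $\btau$ in \eqref{eq_planch} yields
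\begin{equation}\label{eq_iso}
\tn{\mathsf{L}w}_{\tilde\psi}\asymp\|w\|_\psi .
\end{equation}

Conversely, let $W$ be entire with $\tn{W}_{\tilde\psi}<\infty$. The weight depends only on $\re\bz$. By the mean value inequality, the $L^2$ norms of $W$ on the planes $\re\bz=\bxi$ are locally bounded in $\bxi$. The Paley--Wiener theorem for tubes \cite[Theorem III.2.3]{SW} states that such a function is the Laplace transform of a function whose product with every $e^{\bxi^T\by}$ is square integrable. Thus $W=\mathsf{L}w$ for a complex-valued $w$, and \eqref{eq_iso} again holds.

Now let $u$ be as in Lemma \ref{lem_key} and put $F\triangleq\mathsf{L}u$. By Lemma \ref{lem_zar}, $F$ vanishes on the Zariski closure $V$ of $\X$. We have
\[
|\chi(\by)-\chi(\btau)|\le|\by-\btau|\,e^{\eta(\by)+L|\by-\btau|}.
\]
In particular, $\chi$ grows at most exponentially, so $\chi u$ has finite norm for some Lipschitz weight. Using \eqref{eq_planch} with $w=(\chi(\by)-\chi(\btau))u(\by)$, we obtain
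\[
\tn{\mathsf{L}(\chi u)-\tilde\chi F}_{\tilde\psi}\le C\|u\|_{\psi+\eta}\,.
\]
Since $|\nabla\tilde\chi|\le Ce^{\tilde\eta}$, Lemma \ref{lem_cx} and \eqref{eq_iso} give an entire $F_1$ vanishing on $V$ with $\tn{\tilde\chi F-F_1}_{\tilde\psi}\le C\|u\|_{\psi+\eta}$. Hence the entire function $\mathsf{L}(\chi u)-F_1$ equals $\mathsf{L}w$ for some $w$ with $\|w\|_\psi\le C\|u\|_{\psi+\eta}$. The transform of $\chi u-w$ is $F_1$, which vanishes on the real set $\X$. Therefore $u_1\triangleq\chi u-\re w$ belongs to $\Z$ and satisfies the required bound.

\section{Proof of Lemma \ref{lem_cx}}\label{app_lift}

As noted in the introduction, the structure of this proof is that of the lifting theorems in \cite{DFT1,DFT2}. The case $V=\C^N$ is trivial. Otherwise, let $J\subseteq S\triangleq\C[t_0,\ldots,t_N]$ be the homogeneous ideal of the projective closure of $V$, and let $p$ be the Hilbert polynomial of $S/J$. Subscripts on graded objects denote degrees. We use four classical facts.

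\begin{itemize}
\item[(F1)] There is $d\ge1$, depending only on $N$ and $p$, with the following property \cite{Gotzmann,Nitsure}. Every saturated homogeneous ideal $J'$ whose quotient has Hilbert polynomial $p$ is $d$-regular and satisfies $\dim(S/J')_k=p(k)$ for $k\ge d$. The spaces $J'_d$ form a compact subset $\mathfrak{H}$ of a Grassmannian of $S_d$.
\item[(F2)] If $J'$ is $d$-regular, then $J'_{\ge d}$ is generated by $J'_d$, and the maps between the free modules of its minimal resolution are matrices of linear forms \cite{EG}.
\item[(F3)] An entire function vanishing on $V$ is a finite linear combination, with entire coefficients, of polynomials vanishing on $V$. This follows from \cite{Serre} and Cartan's Theorem B.
\item[(F4)] Suppose that a Hermitian holomorphic vector bundle on $\C^N$ has Nakano curvature at least $c>0$ relative to the Euclidean metric. Then every square integrable $\dbar$-closed $(0,i)$-form $\alpha$ with $i\ge1$ equals $\dbar\beta$ for some $\beta$ with $\|\beta\|_{L^2}\le C(N,c)\|\alpha\|_{L^2}$ \cite[Chapter VIII]{Demailly}.
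\end{itemize}

\emph{Step 1: A compact family of complexes.} For $\G\in\mathfrak{H}$, let $E_0(\G)\triangleq\G$ and $E_{-1}(\G)\triangleq\C$. For $i\ge1$, let $E_i(\G)$ be the space of holomorphic $i$-forms on $\C^{N+1}$ that have all coefficients in $\G$ and are annihilated by $\sum_jt_j\iota_j$. Here $\iota_j$ is contraction with $\partial/\partial t_j$. For $\bm{\zeta}\in\C^{N+1}$, define $D_i(\bm{\zeta}):E_i\to E_{i-1}$ as $\sum_j\zeta_j\iota_j$ if $i\ge1$ and as evaluation at $\bm{\zeta}$ if $i=0$. Consecutive maps compose to zero.

As matrices of polynomials in $\bm{\zeta}$, these maps form the resolution in (F2). By induction on $i$, it suffices to check that the linear relations at stage $i$ correspond to the elements of $E_{i+1}$. So let $\omega_j\in E_i$ satisfy $D_i(\bm{\zeta})\sum_j\zeta_j\omega_j=0$ identically, and put $\omega\triangleq\frac1{i+1}\sum_jdt_j\wedge\omega_j$. For $i=0$, the relation says exactly that $\omega\in E_1$. For $i\ge1$, it says that $\iota_k\omega_j=-\iota_j\omega_k$, whence
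\[
(i+1)\,\iota_k\omega=\omega_k+\sum_jdt_j\wedge\iota_j\omega_k=(i+1)\,\omega_k .
\]
Every $\iota_k$ then annihilates the $i$-form $\sum_jt_j\iota_j\omega$, so this form is zero. Thus $\omega$ is the unique element of $E_{i+1}$ with $\iota_j\omega=\omega_j$ for all $j$, as required.

The ranks in a linear resolution are determined by the Hilbert function. By (F1), $\dim E_i(\G)$ is therefore constant on $\mathfrak{H}$. Being a kernel of constant dimension, $E_i(\G)$ depends continuously on $\G$. From now on we set $\bm{\zeta}=(1,\bu)$ and write $D_i(\bu)$, or simply $D$. Dehomogenization preserves exactness, so the complex $\C[\bu]\otimes E_i(\G)$ is exact at every $i\ge0$. All forms carry the Euclidean norm of their coefficients.

\emph{Step 2: Uniform local solutions.} We claim that for every $R>0$ there are $R'\ge R$ and $C$ such that the following holds for all $\G\in\mathfrak{H}$ (cf.\ \cite[Theorem C]{DFT1}).
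\begin{itemize}
\item[(a)] For $0\le i<N$, there is a linear map $H$ from bounded holomorphic $E_i$-valued functions on $\B(\zero,R')$ to such $E_{i+1}$-valued functions on $\B(\zero,R)$. It has norm at most $C$ in the supremum norms, and $DHv=v$ whenever $Dv=0$.
\item[(b)] If $F=D_0v$ with $v$ entire, then $F=D_0v'$ on $\B(\zero,R)$ for a holomorphic $v'$ bounded by $C\sup_{\B(\zero,R')}|F|$.
\end{itemize}

By compactness, it suffices to treat $\G$ near a fixed $\G_0$. Choose bases $\{\mathbf{e}_j\}$ of the spaces $E_i(\G_0)$, and order the monomials $\bu^{\bp}\mathbf{e}_j$ lexicographically by $(p_1,\ldots,p_N,j)$. For $0\le i\le N$, choose a monic Gr\"obner basis $\{D_iq_l\}_l$ of the image of $D_i$. Let $m$ exceed all exponents and indices occurring in these bases. Give $\bu^{\bp}\mathbf{e}_j$ the weight $T^{p_1m^N+\cdots+p_Nm+j}$, and let $\|\cdot\|$ be the weighted $\ell^1$ norm of the coefficients. Fix $T\ge\max\{R,1\}$ so large that, in every basis element, the lower terms together have at most half the norm of the leading monomial.

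Define a linear map $s_i$ on monomials $\mu$ by induction along the order. If $\mu$ is the leading monomial of some $\bu^{\bp}D_iq_l$, choose one such representation and put
\[
s_i\mu\triangleq\bu^{\bp}q_l+s_i(\mu-\bu^{\bp}D_iq_l).
\]
Otherwise put $s_i\mu\triangleq0$. We have $\|\bu^{\bp}q_l\|\le C_0\|\mu\|$ for a fixed $C_0$, so induction gives $\|s_i\mu\|\le2C_0\|\mu\|$. The remainder $v-D_is_iv$ contains no leading monomial of the image of $D_i$, and hence it vanishes when $v$ is in that image. Thus $D_is_iD_i=D_i$. By exactness,
\[
I=s_iD_i+D_{i+1}k_i,\qquad\text{with } k_i\triangleq s_{i+1}(I-s_iD_i),\quad 0\le i<N.
\]
This identity extends to the $\ell^1$ completions.

For $\G$ near $\G_0$, identify $E_i(\G)$ with $E_i(\G_0)$ by orthogonal projection. The maps $D_i$ belonging to $\G$ have bounded degree and coefficients continuous in $\G$. Keeping $s_i$ and $k_i$ fixed, we see that
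\[
\Theta\triangleq I-s_iD_i-D_{i+1}k_i
\]
has norm at most $1/2$ on a neighborhood of $\G_0$. On $\ker D_i$ we have $\Theta=I-D_{i+1}k_i$, so $\Theta$ preserves this closed subspace. Hence $H\triangleq k_i(I-\Theta)^{-1}$ satisfies $D_{i+1}Hv=v$ for $v\in\ker D_i$.

If $D_0v=F$, then $v-D_1k_0v=s_0F+\Theta v$ is another solution. The infimum $\nu<\infty$ of the norms of all solutions thus satisfies $\nu\le\|s_0F\|+\nu/2$, that is, $\nu\le2\|s_0F\|$. Finally, up to constants, the $\ell^1$ norm dominates the supremum on $\B(\zero,R)$. By Cauchy's estimates, it is dominated by the supremum on a sufficiently large ball. This proves (a) and (b).

\emph{Step 3: Metrics of small curvature.} Let $E_i\triangleq E_i(J_d)$. For $r\ge1$ and $\bz\in\C^N$, consider the linear automorphisms
\[
\mathsf{G}_{\bz}(t_0,\bt)\triangleq(t_0,\,t_0\bz+r\bt),\qquad\mathsf{N}_{\bu}(t_0,\bt)\triangleq(t_0,\,\bt+t_0\bu).
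\]
We have $\mathsf{G}_{\bz}^*J_d\in\mathfrak{H}$. The pullback $\mathsf{G}_{\bz}^*$, taken to be the identity on $E_{-1}$, maps $E_i$ onto $E_i(\mathsf{G}_{\bz}^*J_d)$. It satisfies
\begin{equation}\label{eq_cov}
\mathsf{G}_{\bz}^*D(\bz+r\bu)=D(\bu)\,\mathsf{G}_{\bz}^*,\qquad\mathsf{G}_{\bz+\bw}^*=\mathsf{N}_{\bw/r}^*\mathsf{G}_{\bz}^* .
\end{equation}
Equip the trivial bundle $\C^N\times E_i$ with the metric $|\omega|_{\bz}\triangleq|\mathsf{G}_{\bz}^*\omega|$, and use this metric in the norms $\tn{\cdot}_\sigma$. By \eqref{eq_cov}, $|D(\bz)\omega|_{\bz}\le C|\omega|_{\bz}$, and the metrics at two points a bounded distance apart are uniformly comparable.

The matrix $\mathsf{N}^*_{\bu}$ is a fixed polynomial in $\bu$. In a basis orthonormal at $\bz$, the first and second derivatives of the Gram matrix at $\bz$ are therefore $O(r^{-1})$ and $O(r^{-2})$, uniformly in $\bz$. The curvature is thus $O(r^{-2})$. Fix $r$ such that the Nakano curvature is at least $-1/(4\kappa)$.

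For a Lipschitz $\sigma$, convolve $\varphi-2\sigma$ with an even mollifier of large fixed radius. The result has complex Hessian at least $\mathbf{I}/(2\kappa)$ and differs from $\varphi-2\sigma$ by a bounded amount. By (F4), every $\dbar$-closed $E_j$-valued $(0,i)$-form $\alpha$ with $i\ge1$ and $\tn{\alpha}_\sigma<\infty$ admits a solution of
\begin{equation}\label{eq_dbar}
\dbar\beta=\alpha,\qquad\tn{\beta}_\sigma\le C\,\tn{\alpha}_\sigma .
\end{equation}

\emph{Step 4: A global lift.} Put $\sigma'\triangleq\sigma+\eta$. We construct an entire $\Gamma:\C^N\to E_0$ with
\begin{equation}\label{eq_lift}
D\Gamma=F,\qquad\tn{\Gamma}_{\sigma'}\le C\,\tn{F}_{\sigma'} .
\end{equation}
By (F2) and (F3), $F$ has an entire preimage under $D_0$, so far without bounds. Let
\[
[v]_{\ba,R}\triangleq\sup_{\bw\in\B(\ba,R)}|v(\bw)|_{\bw}\,e^{-\varphi(\bw)/2}.
\]
Let $\ell_{\ba}$ be a complex affine function whose real part is the first-order Taylor polynomial of $\varphi/2$ at $\ba$. Then $|\varphi/2-\re\ell_{\ba}|\le CR^2$ on $\B(\ba,R)$. We transport Step 2 to the center $\ba$ by multiplying by $e^{-\ell_{\ba}}$, applying $\mathsf{G}_{\ba}^*$, and substituting $\bw=\ba+r\bu$. By \eqref{eq_cov}, statements (a) and (b) then hold on balls centered at $\ba$, in the norms $[\cdot]_{\ba,R}$ and $[\cdot]_{\ba,R'}$, with $R'$ and $C$ independent of $\ba$.

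Choose a smooth partition of unity $\{\theta_{\ba}\}$ consisting of the translates of one function by the points of a lattice, with $\theta_{\ba}$ supported in $\B(\ba,\varrho)$. Put $R_N\triangleq2\varrho$ and, successively, $R_{i-1}\triangleq R_i'+2\varrho$. Statement (b) gives $\Gamma_{\ba}$ with $D\Gamma_{\ba}=F$ on $\B(\ba,R_0)$ and $[\Gamma_{\ba}]_{\ba,R_0}\le C[F]_{\ba,R_0'}$. Let $H^i_{\ba}$ be the operator from (a) that maps $E_{i-1}$-valued functions on $\B(\ba,R_i')$ to $E_i$-valued functions on $\B(\ba,R_i)$. Define
\[
\omega_0(\bz,\cdot)\triangleq\sum_{\ba}\theta_{\ba}(\bz)\Gamma_{\ba},\qquad
\omega_i(\bz,\cdot)\triangleq\sum_{\ba}\theta_{\ba}(\bz)\,H^i_{\ba}\big[\dbar_{\bz}\omega_{i-1}(\bz,\cdot)\big],\quad1\le i\le N.
\]
By the choice of radii, $\omega_i(\bz,\bw)$ is a smooth $(0,i)$-form in $\bz$ that is holomorphic in $\bw\in\B(\bz,R_i-\varrho)$. Explicitly,
\begin{equation}\label{eq_explicit}
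\omega_i=\sum_{\ba_0,\ldots,\ba_i}\theta_{\ba_i}\,\dbar\theta_{\ba_{i-1}}\wedge\cdots\wedge\dbar\theta_{\ba_0}\;H^i_{\ba_i}\cdots H^1_{\ba_1}\Gamma_{\ba_0}.
\end{equation}
The operator $D(\bw)$ acts on the values and commutes with $\dbar_{\bz}$. Since $D\omega_0=F(\bw)$ does not depend on $\bz$, we have $D\dbar_{\bz}\omega_0=0$. Using (a) and $\dbar_{\bz}^2=0$, we obtain $D\omega_i=\dbar_{\bz}\omega_{i-1}$ by induction.

Let $\alpha_i(\bz)\triangleq\omega_i(\bz,\bz)$. Holomorphy in $\bw$ gives
\[
D\alpha_0=F,\qquad D\alpha_i=\dbar\alpha_{i-1},\quad 1\le i\le N.
\]
Only a bounded number of terms of \eqref{eq_explicit} are nonzero at any $\bz$. Together with the mean value inequality for $e^{-\ell_{\bz}}F$, this yields
\[
|\alpha_i(\bz)|_{\bz}^2\,e^{-\varphi(\bz)}\le C\,[F]^2_{\bz,R_0'+\varrho}\le C\int_{\B(\bz,R_0'+\varrho+1)}|F|^2e^{-\varphi}.
\]
Because $\sigma'$ is Lipschitz, integration gives $\tn{\alpha_i}_{\sigma'}\le C\tn{F}_{\sigma'}$.

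Put $\beta_{N+1}\triangleq0$. For $i=N,\ldots,1$, use \eqref{eq_dbar} with the weight $\sigma'$ to solve
\[
\dbar\beta_i=\alpha_i-D\beta_{i+1}.
\]
The right side is $\dbar$-closed. For $i=N$ this holds by degree, and for $i<N$ its $\dbar$ equals $\dbar\alpha_i-D(\alpha_{i+1}-D\beta_{i+2})=0$. The same computation for $i=0$ shows that $\Gamma\triangleq\alpha_0-D\beta_1$ is entire. It satisfies \eqref{eq_lift}.

\emph{Step 5: Conclusion.} The form $\dbar(\chi\Gamma)=\Gamma\,\dbar\chi$ is closed, and $\tn{\Gamma\,\dbar\chi}_\sigma\le C\tn{\Gamma}_{\sigma+\eta}$. By \eqref{eq_dbar} and \eqref{eq_lift}, there is an $E_0$-valued $\beta$ such that $\chi\Gamma-\beta$ is entire and $\tn{\beta}_\sigma\le C\tn{F}_{\sigma+\eta}$. Put $F_1\triangleq D(\chi\Gamma-\beta)$. This function is entire. It vanishes on $V$, because every element of $E_0=J_d$ vanishes at $(1,\bz)$ for $\bz\in V$. Finally, $\chi F-F_1=D\beta$ satisfies the required bound.

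\end{document}
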